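# A short proof of the Dotti–Vovelle convergence theorems for stochastic scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotti and Vovelle proved that every stable and consistent sequence of kinetic approximations to $du+\operatorname{div}A(u)\,dt=g(x,u)\,dW$ converges to the unique solution. We show directly that such a sequence is Cauchy, uniformly in time. The proof rests on one deterministic lemma and on Itô's formula for finitely many real semimartingales. It gives existence, uniqueness and a stronger mode of convergence together, under fewer hypotheses. We also give a short proof of their second main theorem, on martingale solutions with non-equilibrium data.

## 1. Introduction

Consider
$$
du+\operatorname{div}A(u)\,dt=\sum_{k\ge1}g_k(x,u)\,d\beta_k,\qquad x\in\mathbb T^N,\ t\in[0,T],\tag{1}
$$
in the kinetic formulation of Lions, Perthame and Tadmor [LPT].

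### Known results

Debussche and Vovelle [DeV] proved that (1) is well posed. They take a weak limit of viscous approximations, construct its one-sided limits in time, and show by doubling of variables that it is an indicator function.

Dotti and Vovelle [DoV] treat arbitrary approximations, whose consistency error tends to zero only in probability and only for each fixed test function. Their pathwise theorem [DoV, Theorem 4.15] gives convergence in $L^p(\mathbb T^N\times(0,T)\times\Omega)$ and, along a subsequence, almost sure convergence at every time. Its proof combines:

- the reduction, uniqueness and time-continuity theory for generalized solutions;
- a theorem on convergence to martingale solutions [DoV, Theorem 4.6], proved by tightness, Skorokhod representation and martingale identification;
- the Gyöngy–Krylov argument.

Shortcuts are known for parts of this argument.

- For exact generalized solutions, doubling of variables can be replaced by Perthame's method of mollifying $f$ and estimating $f(1-f)$ [P]. See also [Da], and [GK, FKM] for stochastic forcing.
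- Martingale identification can be replaced by regularizing the integrand in time [B, DGT, KP].
- Some specific viscous approximations are known to be Cauchy [DHV, GH]. These proofs use a separate uniform spatial regularity estimate.

To my knowledge, the shortest existing route for general approximations still has three stages: construct a weak limit, prove rigidity for it, and upgrade the convergence. Convergence at every time then needs a further argument.

### What is new

We apply the $f(1-f)$ estimate to the approximations themselves, so no generalized limit has to be constructed. Three observations make this possible.

1. The mollified functional can be replaced by a quadratic polynomial in **finitely many** observables $\langle f,\varphi_j\rangle$. The weak consistency hypothesis is then exactly what Itô's formula needs.
2. By **Jensen's inequality**, the mollified functional dominates the unmollified one. No spatial regularity or compactness of the approximations is needed.
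3. The functional is **nonnegative**, so the maximal inequality for supermartingales makes the estimate uniform in time.

Applied to the average of two approximations, the estimate shows that the sequence is Cauchy. Averaging two exact solutions is a known way to deduce uniqueness from rigidity; see for instance [GM]. The mollifier computations in Lemma 3 are also classical [P, DeV, GK].

The resulting proof of the pathwise theorem occupies Sections 3 and 4. It uses no tightness of laws, change of probability space, martingale problem or Gyöngy–Krylov argument. It needs no prior comparison, trace or time-continuity theorem. It also proves more than [DoV, Theorem 4.15]:

- the whole sequence converges in $L^p(\Omega;L^\infty_tL^p_x)$;
- the uniform tail condition on the kinetic measures is dropped;
- the growth condition on the flux is dropped.

Section 5 proves the martingale theorem independently. That proof is a streamlined use of standard tools. No result on conservation laws is quoted in either proof.

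## 2. Setting and statements

Write $Z=\mathbb T^N\times\mathbb R$ and $z=(x,\xi)$. The torus has volume one. Let $A\in C^2(\mathbb R;\mathbb R^N)$ and $a=A'$. As in [DoV], the map $g=(g_k):Z\to\ell^2$ satisfies
$$
|g(z)|^2\le D_0(1+\xi^2),\qquad |g(z)-g(z')|^2\le D_1\big(|x-x'|^2+|\xi-\xi'|\,h(|\xi-\xi'|)\big),\tag{2}
$$
where $h$ is continuous and nondecreasing, and $h(0)=0$.

Let $W=(\beta_k)$ be a sequence of independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$. We take the filtration complete and right-continuous, with $\mathcal F_T=\mathcal F$. This changes neither the Brownian property nor the class of almost everywhere predictable processes. By completeness, suprema over $t$ of jointly measurable processes are measurable.

### Kinetic functions

A *kinetic function* is a function $f(x,\xi)=\nu_x((\xi,\infty))$, where the $\nu_x$ are probability measures and $\nu(dz)=\nu_x(d\xi)\,dx$ has finite moments of all orders. We use matching decorations, so that $\nu^n_t$ belongs to $f^n_t$. With $\langle f,\varphi\rangle=\int_Zf\varphi\,dz$, Fubini's theorem gives, for $\varphi\in C^1_c(Z)$,
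$$
\langle f,\varphi\rangle=\nu\Big(\int_{-\infty}^{\xi}\varphi(x,\zeta)\,d\zeta\Big),\qquad \langle f,\partial_\xi\varphi\rangle=\nu(\varphi).\tag{3}
$$
Define
$$
b(f,\varphi)=\langle f,a\cdot\nabla_x\varphi\rangle+\tfrac12\nu(|g|^2\partial_\xi\varphi),\qquad \sigma(f,\varphi)=\nu(g\varphi)\in\ell^2 .
$$
Both are linear in $\varphi$ and **affine in $f$**. If $\varphi$ is supported in a compact set $K$, then
$$
|\langle f,\varphi\rangle|+|b(f,\varphi)|+|\sigma(f,\varphi)|\le C_K\|\varphi\|_{C^1}\quad\text{for every kinetic } f.\tag{4}
$$

Fix a countable set $\Gamma\subset C_c^\infty(Z)$ such that each $\varphi\in C^1_c(Z)$ is a $C^1$ limit of elements of $\Gamma$ supported in a common compact set. Narrow convergence of measures means convergence against $C_b$, and vague convergence means convergence against $C_c$. We use three elementary facts.

**(F1)** *If kinetic functions $f^k$ converge weak-$*$ to a kinetic function $f$, then $\nu^k\to\nu$ narrowly, $b(f^k,\varphi)\to b(f,\varphi)$ and $\sigma(f^k,\varphi)\to\sigma(f,\varphi)$.*

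Indeed, (3) gives vague convergence, and all the measures are probabilities. For $\sigma$, note that $g\varphi$ has compact range in $\ell^2$, so it is a uniform limit of its finite-dimensional truncations.

**(F2)** *Suppose that $\sup_k\nu^k(|\xi|^p)<\infty$ for all $p$, and that $\langle f^k,\varphi\rangle$ converges for all $\varphi\in\Gamma$. Then $f^k$ converges weak-$*$ to a kinetic function $f$, and $\nu(|\xi|^p)\le\liminf_k\nu^k(|\xi|^p)$.*

Indeed, $(\nu^k)$ is tight. A narrow limit point has Lebesgue $x$-marginal and finite moments, so it defines a kinetic function. By (3) and the density of $\Gamma$ in $L^1$, this function is the weak-$*$ limit of $f^k$. Moments are lower semicontinuous under narrow convergence.

For a finite nonnegative measure $m$ on $Z\times[0,T]$, put
$$
m_t(\psi)=\int_{Z\times[0,t]}\psi(z)\,dm,\qquad \mathcal T(m)=\{T\}\cup\{t:\ m(Z\times\{t\})=0\}.
$$
The complement of $\mathcal T(m)$ in $[0,T]$ is countable. The portmanteau theorem gives:

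**(F3)** *If $m^k\to m$ vaguely, then $m^k_t(\psi)\to m_t(\psi)$ for all $\psi\in C_c(Z)$ and $t\in\mathcal T(m)$.*

### Solutions and approximations

A *kinetic process* is an adapted process $(f_t)_{t\le T}$ of kinetic functions with weak-$*$ càdlàg paths. Each path equals its left limit outside a countable set of times. Hence $f$, and with it $\nu_{x,t}(\psi)$ for $\psi\in C_b(\mathbb R)$ or $\psi(\xi)=\xi$, agrees almost everywhere with a predictable function. Here weak and strong measurability coincide, by Pettis' theorem in $L^2_{\rm loc}(Z)$.

Fix a deterministic kinetic function $f_{\rm in}$. For a kinetic process $f$ and a random finite nonnegative measure $m$ on $Z\times[0,T]$, define
$$
J_t(f,\varphi)=\int_0^tb(f_s,\varphi)\,ds+\int_0^t\sigma(f_s,\varphi)\,dW_s
$$
and the *residual*
$$
e_t(\varphi)=\langle f_t-f_{\rm in},\varphi\rangle-J_t(f,\varphi)+m_t(\partial_\xi\varphi).\tag{5}
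$$

A sequence $(f^n,m^n)$ with residuals $e^n$ is an *approximating sequence* if:

- **(H1)** for each $\varphi\in C_c^\infty(Z)$, the process $e^n(\varphi)$ is adapted and $\sup_t|e^n_t(\varphi)|\to0$ in probability;
- **(H2)** $\sup_n\mathbb E\sup_t\nu^n_t(|\xi|^p)<\infty$ for every $p\in[1,\infty)$;
- **(H3)** $\sup_n\mathbb E\,m^n_T(1)<\infty$.

A *generalized solution* is a single pair $(f,m)$ that satisfies the bounds (H2), (H3) and whose residual vanishes almost surely for each $\varphi\in C^1_c(Z)$. By (4) and Doob's inequality, it suffices to check this for $\varphi\in\Gamma$. A process $u$ is a *solution* of (1) with datum $u_0$ if $(\mathbf 1_{u>\xi},m)$ is a generalized solution for some $m$, with $f_{\rm in}=\mathbf 1_{u_0>\xi}$.

These are the notions of solution in [DoV]. That paper asks for almost everywhere predictability, which for càdlàg paths is equivalent to adaptedness. It also lets null sets depend on $t$ and $\varphi$. They can be chosen once and for all by using $\Gamma$, a countable dense set of times containing $T$, right-continuity and (F2).

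The approximate solutions in both theorems of [DoV] satisfy (H1)–(H3). In the notation of [DoV, Definition 4.1],
$$
e^n_t(\varphi)=\varepsilon^n(t,\varphi)+\langle f^n_0-f_{\rm in},\varphi\rangle,
$$
where $f_{\rm in}$ is the weak-$*$ limit of the data $f_0^n$. Both theorems there also assume polynomial growth of $A$ and its derivatives, and
$$
\lim_{R\to\infty}\sup_n\mathbb E\,m^n(\{|\xi|\ge R\})=0.\tag{6}
$$

**Theorem 1 (pathwise convergence).** *Let $f_{\rm in}=\mathbf 1_{u_0>\xi}$ with $u_0\in L^\infty(\mathbb T^N)$, and let $(f^n,m^n)$ be an approximating sequence. Then (1) has a unique solution $u$ with datum $u_0$. With $u^n(x,t)=\int\xi\,\nu^n_{x,t}(d\xi)$, we have for every $p\in[1,\infty)$*
$$
\mathbb E\sup_{t\le T}\|u^n(t)-u(t)\|_{L^p}^p\le\mathbb E\sup_{t\le T}\int_Z|\xi-u(x,t)|^p\,\nu^n_t(dz)\longrightarrow0.\tag{7}
$$

In particular $u^n\to u$ in $L^p(\mathbb T^N\times(0,T)\times\Omega)$. Along a subsequence, almost surely, $u^n(t)\to u(t)$ in every $L^p(\mathbb T^N)$, $p<\infty$, for all $t\in[0,T]$. These are the conclusions of [DoV, Theorem 4.15].

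**Theorem 2 (martingale solutions; [DoV, Theorem 4.6]).** *Let $f_{\rm in}$ be any kinetic function, and let $(f^n,m^n)$ be an approximating sequence satisfying (6). There are a stochastic basis with Brownian motions $\tilde W$, a generalized solution $(\tilde f,\tilde m)$ on it with datum $f_{\rm in}$, and copies in law $(\tilde f^n,\tilde m^n)$ of a subsequence of $(f^n,m^n)$, such that almost surely:*

- *$\tilde m^n\to\tilde m$ narrowly;*
- *$\tilde f^n\to\tilde f$ weak-$*$ in $L^\infty(Z\times[0,T])$;*
- *$\tilde\nu^n\to\tilde\nu$ as Young measures, that is, $\tilde\nu^n_{x,t}(\psi)\to\tilde\nu_{x,t}(\psi)$ weak-$*$ in $L^\infty(\mathbb T^N\times[0,T])$ for all $\psi\in C_b(\mathbb R)$.*

The predictability, càdlàg property, moment bounds and equation listed in [DoV, Theorem 4.6] are all part of being a generalized solution.

## 3. A finite-dimensional Lyapunov function

Put $q(s)=s(1-s)$. For a kinetic function $f$, let
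$$
V(f)=\int_Zq(f)\,dz,\qquad S(f)=\nu(1+\xi^2)\ge1 .
$$

**Lemma 3.** *Let $f_{\rm in}=\mathbf 1_{u_0>\xi}$ and $\gamma>0$. There are finitely many $\varphi_j\in C_c^\infty(Z)$ and $c_j\ge0$ with the following property. For every kinetic function $f$, writing $F_j=\langle f,\varphi_j\rangle$ and $Q(f)=\sum_jc_j\,q(F_j)$,*

**(a)** $V(f)\le Q(f)+\gamma S(f)$, *and* $Q(f_{\rm in})\le\gamma$;

**(b)** $\sum_jc_j(1-2F_j)\,\partial_\xi\varphi_j(z)\ge-\gamma$ *for all* $z\in Z$;

**(c)** $\sum_jc_j\big[(1-2F_j)\,b(f,\varphi_j)-|\sigma(f,\varphi_j)|^2\big]\le\gamma S(f)$.

*Proof.* We first prove the inequalities with integrals in place of sums.

Let $R\ge1$ and $0<r<1/2$. Choose $\theta\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-R-1,R+1]$, with $|\theta'|\le1/R$. Let $\rho_1$ and $\rho_2$ be standard mollifiers on $\mathbb T^N$ and $\mathbb R$, of radii $r^2$ and $r^3$ respectively. For $w=(y,\eta)\in Z$, set
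$$
\varphi_w(z)=\rho_1(x-y)\rho_2(\xi-\eta),\qquad F(w)=\langle f,\varphi_w\rangle\in[0,1].
$$
We replace $\sum_jc_j$ by $\int\theta(\eta)\,dw$. All constants below are independent of $f$ and $r$.

*(a)* By Jensen's inequality, $q(F(w))\ge\langle q(f),\varphi_w\rangle$. Hence $\int\theta\,q(F)\,dw\ge\int_{|\xi|\le R}q(f)\,dz$. Moreover,
$$
\int_{|\xi|>R}q(f)\,dz\le\int_{\xi>R}f\,dz+\int_{\xi<-R}(1-f)\,dz=\nu\big((|\xi|-R)^+\big)\le S(f)/R .
$$
For $f=f_{\rm in}$, we have $F\to f_{\rm in}$ in $L^1_{\rm loc}$ as $r\to0$. Since $q(f_{\rm in})=0$, it follows that $\int\theta\,q(F)\,dw\to0$.

*(b)* We have $\partial_\xi\varphi_w=-\partial_\eta\varphi_w$, and so $\partial_\eta F=-\nu(\varphi_w)$ by (3). Integration by parts in $\eta$ gives
$$
\int\theta\,(1-2F)\,\partial_\xi\varphi_w(z)\,dw=2\int\theta\,\nu(\varphi_w)\,\varphi_w(z)\,dw+E(z),\tag{8}
$$
where $E(z)=\int\theta'(1-2F)\varphi_w(z)\,dw$ satisfies $|E|\le1/R$. So the left side is at least $-1/R$.

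*(c), noise terms.* Integrate (8) against $\frac12|g(z)|^2\nu(dz)$ and use (2):
$$
\int\theta\Big[\tfrac12(1-2F)\,\nu(|g|^2\partial_\xi\varphi_w)-|\nu(g\varphi_w)|^2\Big]dw
\le\frac{D_0S(f)}{2R}+\int\theta\Big[\nu(\varphi_w)\,\nu(|g|^2\varphi_w)-|\nu(g\varphi_w)|^2\Big]dw .
$$
The last bracket equals
$$
\tfrac12\iint|g(z)-g(z')|^2\varphi_w(z)\varphi_w(z')\,\nu(dz)\nu(dz')\le D_1\big(2r^4+r^3h(2r^3)\big)\,\nu(\varphi_w)^2 .
$$
The $x$-marginal of $\nu$ is Lebesgue measure, so $\nu(\varphi_w)\le\|\rho_2\|_\infty\le Cr^{-3}$. Also $\int\nu(\varphi_w)\,dw=1$. The noise terms therefore contribute at most
$$
\frac{D_0S(f)}{2R}+C\big(r+h(2r^3)\big).
$$

*(c), transport term.* Write
$$
\langle f,a\cdot\nabla_x\varphi_w\rangle=-a(\eta)\cdot\nabla_yF(w)+\langle f,(a-a(\eta))\cdot\nabla_x\varphi_w\rangle .
$$
After multiplication by $\theta(1-2F)$, the first term becomes $-\operatorname{div}_y\big(\theta(\eta)a(\eta)q(F)\big)$, which has integral zero. Since $a$ is locally Lipschitz, the second term is bounded on the support of $\theta$ by $C_Rr^3\|\nabla\rho_1\|_{L^1}\le C_R'r$. The transport term therefore contributes at most $C''_Rr$.

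Choose $R$ large and then $r$ small. The integral forms of (a)–(c) then hold with $\gamma/2$ in place of $\gamma$.

*Passage to sums.* By (4), the functions $F(w)$, $b(f,\varphi_w)$, $\sigma(f,\varphi_w)$ and $\partial_\xi\varphi_w(z)$ are bounded and Lipschitz in $w\in\mathbb T^N\times\operatorname{supp}\theta$, **uniformly in $f$ and $z$**. Partition this compact set into finitely many Borel cells $B_j$, pick $w_j\in B_j$, and set
$$
\varphi_j=\varphi_{w_j},\qquad c_j=\int_{B_j}\theta\,dw .
$$
If the cells are small enough, each sum differs from the corresponding integral by at most $\gamma/2$, for all $f$ and $z$. Since $S\ge1$, the lemma follows. ∎

## 4. Proof of Theorem 1

Throughout this section, $f_{\rm in}=\mathbf 1_{u_0>\xi}$.

**Proposition 4.** *For every approximating sequence, $\sup_tV(f^n_t)\to0$ in probability.*

*Proof.* Fix $\gamma>0$ and take $\varphi_j,c_j$ from Lemma 3. Put
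$$
\Lambda^n=1+(1+T)\sup_tS(f^n_t)+m^n_T(1),\qquad \delta^n=\max_j\sup_t|e^n_t(\varphi_j)|.
$$
By (H1)–(H3), $\delta^n\to0$ in probability and $\mathbb E\Lambda^n\le C_*$, where $C_*$ is independent of $n$ and $\gamma$.

Drop the index $n$ for the moment. Let $F_j(t)=\langle f_t,\varphi_j\rangle$ and
$$
X_j(t)=F_j(t)-e_t(\varphi_j)=\langle f_{\rm in},\varphi_j\rangle+J_t(f,\varphi_j)-m_t(\partial_\xi\varphi_j).
$$
The first expression shows that $X_j$ is adapted. The second then shows that it is a càdlàg semimartingale. By (4), its finite variation part has total variation at most $C_\gamma\Lambda$. To allow for a jump at time $0$, set $X_j(0-)=F_j(0-)=\langle f_{\rm in},\varphi_j\rangle$.

Apply Itô's formula to $q(X_j)$ and discard the jump terms $-(\Delta X_j)^2\le0$:
$$
q(X_j(t))\le q(X_j(0-))+\int_{[0,t]}(1-2X_j(s-))\,dX_j(s)-\int_0^t|\sigma(f_s,\varphi_j)|^2\,ds .
$$
Multiply by $c_j$ and sum. The $dW$ integrals add up to a continuous local martingale $M$ with $M_0=0$. In every other term, replace the values of $X_j$ by those of $F_j$, keeping the integrators. Since $|X_j-F_j|\le\delta$, this costs at most $\kappa=C'_\gamma\,\delta(\delta+\Lambda)$. We obtain
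$$
\begin{aligned}
Q(f_t)\le{}&Q(f_{\rm in})+\int_0^t\sum_jc_j\big[(1-2F_j(s))\,b(f_s,\varphi_j)-|\sigma(f_s,\varphi_j)|^2\big]ds\\
&-\int_{Z\times[0,t]}\sum_jc_j(1-2F_j(s-))\,\partial_\xi\varphi_j(z)\,m(dz,ds)+\kappa+M_t .
\end{aligned}
$$
Inequality (b) holds for $f_{\rm in}$ and passes to left limits, so it applies to the numbers $F_j(s-)$. Thus (a), (b) and (c) give, almost surely,
$$
0\le V(f^n_t)\le\gamma\Lambda^n+\kappa^n+M^n_t\quad\text{for all }t\in[0,T].\tag{9}
$$
Here $\kappa^n\to0$ in probability.

Let $\alpha,\lambda>0$, and let $\tau$ be the first time at which $M^n=-\alpha$. The process $\alpha+M^n_{t\wedge\tau}$ is a nonnegative local martingale, hence a supermartingale. By the maximal inequality, its supremum exceeds $\lambda$ with probability at most $\alpha/\lambda$.

On the event $\{\gamma\Lambda^n+\kappa^n<\alpha\}$, inequality (9) shows that $M^n$ never reaches $-\alpha$, and that $V(f^n_t)\le\alpha+M^n_{t\wedge\tau}$ for all $t$. Therefore
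$$
\limsup_n\mathbb P\Big(\sup_tV(f^n_t)>\lambda\Big)\le\frac\alpha\lambda+\limsup_n\mathbb P(\gamma\Lambda^n+\kappa^n\ge\alpha)\le\frac\alpha\lambda+\frac{2\gamma C_*}{\alpha}.
$$
Let $\gamma\to0$ and then $\alpha\to0$. ∎

We now prove Theorem 1.

**Step 1. Uniqueness and the Cauchy property.** For $s,s'\in[0,1]$,
$$
|s-s'|\le s(1-s')+s'(1-s)\le4\,q\Big(\frac{s+s'}2\Big).
$$
The residual (5) is affine in $(f,m)$. Hence the average of two approximating sequences $(f^n,m^n)$ and $(\hat f^n,\hat m^n)$ is again an approximating sequence. Proposition 4 gives
$$
\sup_t\|f^n_t-\hat f^n_t\|_{L^1(Z)}\le4\sup_tV\Big(\frac{f^n_t+\hat f^n_t}2\Big)\longrightarrow0\quad\text{in probability}.\tag{10}
$$
A solution defines a constant approximating sequence, so (10) proves uniqueness. Applied to two arbitrary subsequences of $(f^n)$, it shows that $(f^n)$ is Cauchy in probability for the distance $\sup_t\|\cdot\|_{L^1(Z)}$.

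**Step 2. The limit, and the proof of (7).** By completeness of $L^1$, there is a process $f$ such that $\sup_t\|f^n_t-f_t\|_{L^1}\to0$ in probability, and almost surely along a subsequence. As a uniform limit, $f$ is adapted and weak-$*$ càdlàg.

The functional $V$ is $1$-Lipschitz for the $L^1$ distance. So Proposition 4 gives, almost surely, $V(f_t)=0$ for all $t$. Thus $f_t$ takes only the values $0$ and $1$. It is also nonincreasing in $\xi$, and $f_t-\mathbf 1_{\xi<0}\in L^1(Z)$. Hence
$$
f_t=\mathbf 1_{u(t)>\xi},\qquad\text{where } u(x,t)=\int_{\mathbb R}(f_t-\mathbf 1_{\xi<0})\,d\xi .
$$
We have $\|u^n(t)-u(t)\|_{L^1}\le\|f^n_t-f_t\|_{L^1}$ and $\|u^n(t)\|_{L^p}^p\le\nu^n_t(|\xi|^p)$. Fatou's lemma and (H2) give $\mathbb E\sup_t\|u(t)\|^p_{L^p}<\infty$ for all $p$. So $f$ is a kinetic process with the required moment bounds.

Let
$$
d^n_p=\sup_t\int_Z|\xi-u(x,t)|^p\,\nu^n_t(dz).
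$$
For each $p$, $\mathbb E\,d^n_p$ is bounded in $n$. By Fubini's theorem $d^n_1=\sup_t\|f^n_t-f_t\|_{L^1}$, which tends to $0$ in probability. Since $(d^n_1)^2\le d^n_2$, uniform integrability gives $\mathbb E\,d^n_1\to0$. By the Cauchy–Schwarz inequality,
$$
\mathbb E\,d^n_p\le(\mathbb E\,d^n_1)^{1/2}(\mathbb E\,d^n_{2p-1})^{1/2}\longrightarrow0 .
$$
This is the limit in (7). The inequality in (7) is Jensen's.

**Step 3. The limit is a solution.** Work along the almost surely convergent subsequence. By (F1), (4) and dominated convergence, $b(f^n,\varphi)\to b(f,\varphi)$ and $\sigma(f^n,\varphi)\to\sigma(f,\varphi)$ in mean square on $\Omega\times(0,T)$. By Doob's inequality, $J(f^n,\varphi)\to J(f,\varphi)$ uniformly in $t$, in probability. By (5) and (H1), along a further subsequence we have almost surely
$$
m^n_t(\partial_\xi\varphi)\longrightarrow U_t(\varphi):=\langle f_{\rm in}-f_t,\varphi\rangle+J_t(f,\varphi)\qquad\text{for all }t\in[0,T],\ \varphi\in\Gamma .
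$$

Let $L=\liminf_nm^n_T(1)$ along this subsequence. By (H3) and Fatou's lemma, $\mathbb EL<\infty$. For almost every fixed $\omega$, the measures $m^n(\omega)$ therefore have a vague limit point $m(\omega)$ of mass at most $L(\omega)$. By (F3),
$$
m_t(\partial_\xi\varphi)=U_t(\varphi)\qquad\text{for all }\varphi\in\Gamma\tag{11}
$$
whenever $t\in\mathcal T(m)$. By right-continuity, (11) holds for all $t\in[0,T]$.

It remains to check that $m$ is measurable in $\omega$. Let $\psi\in C_c^\infty(Z)$, and let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Then
$$
\partial_\xi\Big[\chi(\xi/R)\int_{-\infty}^\xi\psi(x,\zeta)\,d\zeta\Big]\longrightarrow\psi\quad\text{uniformly as }R\to\infty .
$$
So $\{\partial_\xi\varphi:\varphi\in\Gamma\}$ is dense in $C_0(Z)$. By (11), each $m_t(\psi)$ with $\psi\in C_0(Z)$ is the limit of a fixed sequence of random variables $U_t(\varphi)$. By a monotone class argument, $m$ is a random measure.

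Finally, $\mathbb E\,m_T(1)\le\mathbb EL<\infty$, and (11) says that the residual of $(f,m)$ vanishes on $\Gamma$. Hence $u$ is a solution. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

We use Dudley's form of the Skorokhod representation theorem [VW, Theorem 1.10.4 and Addendum 1.10.5]:

> If random variables $Y^n$ on $\Omega$ with values in a Polish space converge in law, then there are a probability space $\tilde\Omega$ and measure-preserving maps $\pi_n:\tilde\Omega\to\Omega$ such that $Y^n\circ\pi_n$ converges almost surely.

The maps $\pi_n$ carry every pathwise identity to the new space. We therefore need no tightness of the laws of $f^n$ or $\nu^n$: the equation itself will force them to converge.

**Step 1. Representation.** Consider the countable family
$$
Y^n=\Big(m^n,\ W,\ \big(J(f^n,\varphi)\big)_{\varphi\in\Gamma},\ \big(\sup_t|e^n_t(\varphi)|\big)_{\varphi\in\Gamma},\ \big(\sup_t\nu^n_t(|\xi|^p)\big)_{p\in\mathbb N}\Big).
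$$
Each coordinate is tight.

- The real coordinates are tight by (H1) and (H2). The law of $W$ on $C([0,T])^{\mathbb N}$ is fixed.
- By (4) and the Burkholder–Davis–Gundy inequality, $\mathbb E|J_t(f^n,\varphi)-J_s(f^n,\varphi)|^4\le C_\varphi|t-s|^2$. Since $J_0=0$, Kolmogorov's criterion gives tightness in $C([0,T])$.
- By (6), choose $R_i$ with $\sup_n\mathbb E\,m^n(|\xi|>R_i)\le4^{-i}$. The measures with mass at most $K$ and with $m(|\xi|>R_i)\le K2^{-i}$ for all $i$ form a narrowly compact set. By (H3) and Markov's inequality, $m^n$ lies outside it with probability at most $C/K$.

Pass to a subsequence converging in law, apply the representation theorem, and complete $\tilde\Omega$. Almost surely,
$$
Y^n\circ\pi_n\longrightarrow\big(\tilde m,\ \tilde W,\ (\tilde J(\varphi))_\varphi,\ 0,\ (L_p)_p\big).
$$
By Fatou's lemma, $\tilde m_T(1)$ and all the $L_p$ are integrable. Put $(\tilde f^n,\tilde m^n,\tilde W^n)=(f^n,m^n,W)\circ\pi_n$.

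**Step 2. The limit process.** Fix $\tilde\omega$ outside a null set, and let $t\in\mathcal T(\tilde m)$. By (5) and (F3), $\langle\tilde f^n_t,\varphi\rangle$ converges for every $\varphi\in\Gamma$. By (F2), $\tilde f^n_t$ converges weak-$*$ to a kinetic function $\tilde f_t$ such that
$$
\langle\tilde f_t,\varphi\rangle=\langle f_{\rm in},\varphi\rangle+\tilde J_t(\varphi)-\tilde m_t(\partial_\xi\varphi)\quad(\varphi\in\Gamma),\qquad \tilde\nu_t(|\xi|^p)\le L_p\quad(p\in\mathbb N).\tag{12}
$$
Any other time can be approached from the right within $\mathcal T(\tilde m)$. A second use of (F2) then defines $\tilde f_t$ so that (12) holds for all $t\in[0,T]$.

By (12), $\tilde f$ is measurable, is weak-$*$ càdlàg, and satisfies the moment bounds. For all but countably many $t$, we have $\tilde f^n_t\to\tilde f_t$ weak-$*$ and, by (F1), $\tilde\nu^n_t\to\tilde\nu_t$ narrowly. The convergences stated in Theorem 2 follow by dominated convergence in $t$, first for continuous compactly supported test functions and then by density in $L^1$.

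**Step 3. The filtration.** The process $\tilde W$ has the law of $W$. The finite measure $\tilde{\mathbb E}\,\tilde m(Z\times\cdot)$ has at most countably many atoms. So every deterministic time outside a countable set belongs to $\mathcal T(\tilde m)$ almost surely.

Take finitely many such times $s_i\le s$, and functions $\varphi_i\in\Gamma$. The vector $(\langle\tilde f^n_{s_i},\varphi_i\rangle,\tilde W^n_{s_i})_i$ is independent of the increments of $\tilde W^n$ after time $s$. Independence passes to almost sure limits. By right-continuity,
$$
\mathcal G_s=\sigma(\tilde f_{s'},\tilde W_{s'}:s'<s)
$$
is therefore independent of the increments of $\tilde W$ after $s$.

For $t<T$, let $\tilde{\mathcal F}_t$ be the completion of $\bigcap_{s>t}\mathcal G_s$, and let $\tilde{\mathcal F}_T=\tilde{\mathcal F}$. Then $\tilde f$ is adapted, so it is a kinetic process. Letting $s\downarrow t$ and using the continuity of $\tilde W$ shows that $\tilde W$ is a sequence of independent $(\tilde{\mathcal F}_t)$-Brownian motions.

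**Step 4. The stochastic integral.** By (12), it remains to prove that $\tilde J(\varphi)=J(\tilde f,\varphi)$, computed with $\tilde W$, for each $\varphi\in\Gamma$. We regularize the integrand in time, following the idea of [B, DGT].

Put $H^n=\sigma(\tilde f^n,\varphi)$ and $H=\sigma(\tilde f,\varphi)$. By Step 2, (F1) and (4), $H^n\to H$ in $L^2(\tilde\Omega\times(0,T);\ell^2)$. For the same reasons, almost surely,
$$
I^n_t:=J_t(f^n,\varphi)\circ\pi_n-\int_0^tb(\tilde f^n_s,\varphi)\,ds\ \longrightarrow\ I_t:=\tilde J_t(\varphi)-\int_0^tb(\tilde f_s,\varphi)\,ds .
$$

Divide $[0,T]$ into $l$ equal intervals. Let $P_lH$ be zero on the first interval. On each later interval, let it be the mean of $H$ over the preceding one, with the components $k>l$ set to zero. The operators $P_l$ are contractions of $L^2(0,T;\ell^2)$. They converge strongly to the identity, as one checks on continuous functions.

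Itô's isometry on $\Omega$, transported by $\pi_n$, reads
$$
\tilde{\mathbb E}\Big|I^n_t-\int_0^tP_lH^n\,d\tilde W^n\Big|^2\le\tilde{\mathbb E}\|H^n-P_lH^n\|^2_{L^2(0,T;\ell^2)} .
$$
The integral on the left is a finite sum, so it converges almost surely as $n\to\infty$. By Fatou's lemma,
$$
\tilde{\mathbb E}\Big|I_t-\int_0^tP_lH\,d\tilde W\Big|^2\le\tilde{\mathbb E}\|H-P_lH\|^2_{L^2(0,T;\ell^2)} .
$$
Let $l\to\infty$. By Step 3 and Itô's isometry on $\tilde\Omega$, we get $I_t=\int_0^tH\,d\tilde W$ almost surely. Both sides are continuous in $t$, so $\tilde J(\varphi)=J(\tilde f,\varphi)$. Thus $(\tilde f,\tilde m)$ is a generalized solution, and Theorem 2 is proved. ∎
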